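\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\N{{\cal N}}
\def\O{{\cal O}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\Y{{\cal Y}}
\def\bV{{\bf V}}
\def\sG{{\sf G}}
\def\sT{{\sf T}}
\def\sS{{\sf S}}
\def\dd{{\mathfrak d}}
\def\Res{{\rm Res}}
\def\tr{{\rm tr}}
\def\p{\partial}
\def\e{\epsilon}
\def\half{\tfrac12}
\def\cd{\!\cdot\!}

\begin{document}

\begin{center}
{\Large\bf TWO-LOOP SUPERSTRING AMPLITUDES\\[4pt] FOR ALL SPIN STRUCTURES}\\
\bigskip
{\large\bf Slice Independence and a Closed Formula for the $N$-Point Function}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge slice independence of two-loop superstring amplitudes, established by D'Hoker and Phong for massless NS states and even spin structures, is extended to NS states of any mass and to all sixteen spin structures. The GSO projected chiral amplitude is then evaluated for every number $N$ of external states. For odd spin structures, the hyperelliptic involution takes the place of the super period matrix and forces the ghost correction to vanish. In both parities, the sum over spin structures reduces to one residue identity. The outcome is a free field correlator on the sphere with explicit polynomial weights. For massless states, it is the Koba-Nielsen factor times a polynomial of degree at most $N-4$ in the loop momenta. At five points it gives an RNS derivation of the parity-odd amplitude found earlier with pure spinors, including the magnitude of its coefficient.
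\end{abstract}

\section{Introduction}

The two-loop superstring measure was constructed by D'Hoker and Phong by projecting supermoduli space onto super period matrices \cite{II,IV}. In \cite{V} they showed that, for an even spin structure, the chiral amplitude of $N$ massless NS bosons is a closed form in the vertex points, which changes by an exact form when the gauge slice is varied. Scattering amplitudes thus depend only on a slice independent cohomology class.

Two problems have remained. First, the odd spin structures contribute as soon as $N\geq5$. For them there is no Szeg\"o kernel from which to build a super period matrix, and the RNS derivation of their contribution was left open even at five points \cite{DS}. Second, the GSO sum of the even classes has been evaluated only for $N\leq4$ \cite{VI} and $N=5$ \cite{DS}.

The goal of this paper is to solve both problems. We construct the slice independent class for every spin structure and arbitrary NS states, and we give a closed formula for its GSO sum for all $N$.

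\subsection{The Projection for Odd Spin Structures}

Write the worldsheet $\Sigma$ as $y^2=f(x)=\prod_{i=1}^6(x-e_i)$, with involution $\sigma(x,y)=(x,-y)$, and set $\varpi=dx/2y$. The vertex points are $z_j=(x_j,y_j)$, and $x_{ij}=x_i-x_j$. A spin structure $\delta$ is a partition $A\cup B$ of the branch points, with $|A|=3$ if $\delta$ is even and $|A|=1$ if $\delta$ is odd. Let $f=f_Af_B$ be the corresponding factorization into monic polynomials, and set
\begin{equation}
h_A=\sqrt{f_A\varpi},\qquad h_B=\sqrt{f_B\varpi},\qquad h_Ah_B=y\varpi,\qquad
\beta_A=h_A\varpi,\qquad\beta_B=h_B\varpi .
\end{equation}
A basis $(\beta_1,\beta_2)$ of holomorphic $3/2$ differentials is $(\beta_A,\beta_B)$ for even $\delta$, and $(x\beta_A,\beta_A)$ for odd $\delta$.

A {\sl slice} is a triple $(\chi_1,\chi_2,\hat\mu)$ of smooth forms for which $M_{\alpha\gamma}=\frac1\pi\int\chi_\alpha\beta_\gamma$ is invertible. It describes the deformation of $\Sigma$ by the gravitino $\chi=\zeta^\alpha\chi_\alpha$ and the Beltrami differential $2\zeta^1\zeta^2\hat\mu$. We call it {\sl adapted} if, for every polynomial $q$ of degree at most two,
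\begin{gather}
\frac1\pi\int\hat\mu\,q\,\varpi^2=\frac1{\pi^2}\iint\chi_1(u)\chi_2(v)\,\Gamma_q(u,v),
\label{adapted}\\
\Gamma_q(u,v)=\frac{q(x_u,x_v)\,\beta_A(u)\beta_B(v)+q(x_v,x_u)\,\beta_B(u)\beta_A(v)}{x_u-x_v}.
\nonumber
\end{gather}
For even $\delta$, $q(x,x')$ is the symmetric polarization of $q$, and (\ref{adapted}) is the condition of \cite{V} that the super period matrix be the period matrix $\Omega$ of $\Sigma$. For odd $\delta$ we set $q(x,x')=q(x)$. We shall see that (\ref{adapted}) then describes the unique $\sigma$-invariant projection.

\subsection{Free Fields on the Sphere}

The answer is expressed in terms of vector valued bosons $Q(x),R(x)$ and fermions $\lambda(x),\rho(x)$, related to the chiral matter fields by
\begin{equation}
\p X=(R+yQ)\,\varpi,\qquad\qquad\psi=h_A\lambda+h_B\rho .
\label{fields}
\end{equation}
Their non-zero contractions are $\eta^{\mu\nu}$ times
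\begin{equation}
\<\rho(x)\lambda(x')\>=\frac1{x-x'},\quad
\<Q(x)Q(x')\>=\frac2{(x-x')^2},\quad
\<R(x)R(x')\>=\frac{F(x,x')}{(x-x')^2}.
\label{wick}
\end{equation}
In a correlator $\<\cdots\>_+$ all fermions are contracted. In a correlator $\<\cdots\>_-$ exactly ten $\lambda$'s are left over, and are replaced by the Levi-Civita tensor $\E$. At loop momenta $p^I$, the exponentials $e^{k_j\cdot X}$, with $\sum_jk_j=0$, produce the factor
\begin{equation}
\N=\exp\Big\{i\pi\,p^I\cd p^J\Omega_{IJ}+2\pi i\sum_jk_j\cd p^I\!\int^{z_j}\!\!\omega_I\Big\}\prod_{i<j}E(z_i,z_j)^{k_i\cdot k_j},
\end{equation}
where $E$ is the prime form, and give the bosons the mean values
\begin{equation}
Q(x)=\sum_j\frac{k_j}{x-x_j},\qquad\qquad R(x)=\sum_j\frac{k_j\,y_j}{x-x_j}+L(x).
\label{means}
\end{equation}
The polynomials $L(x)$ and $F(x,x')$ are defined in (\ref{LF}). The loop momenta enter these rules only through $\N$ and, linearly, through $L$.

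Let $\bV=\prod_jV_j\,dz_j$ be the product of the vertex operators. For a massless state,
\begin{gather}
V_j\,dz_j=\big(n_j+f_A(x_j)\,u_j+f_B(x_j)\,\tilde u_j\big)\,e^{k_j\cdot X}\varpi(z_j),
\label{massless}\\
u=(k\cd\lambda)(\e\cd\lambda),\quad\ \tilde u=(k\cd\rho)(\e\cd\rho),\quad\
n=\e\cd R+y\big(\e\cd Q+(k\cd\lambda)(\e\cd\rho)+(k\cd\rho)(\e\cd\lambda)\big).
\nonumber
\end{gather}
The supercurrent and the stress tensor will appear through
\begin{gather}
G_A=\lambda\cd R+f_B\,\rho\cd Q,\qquad\qquad G_B=\rho\cd R+f_A\,\lambda\cd Q,
\nonumber\\
\T=R^2+fQ^2+2f(\lambda'\cd\rho+\rho'\cd\lambda)+(f_A'f_B-f_Af_B')\,\lambda\cd\rho ,
\label{GT}
\end{gather}
where $\T$ has no self-contractions. For two distinct points $a,b$ of the $x$-plane, define
\begin{align}
\O^+(a,b)&=\big[G_A(a)G_B(b)\big]_c-\frac{\T(b)}{a-b}-\half\T'(b)-\half\{f_A,f_B\},
\nonumber\\
\O^-(a,b)&=\frac{G_A(a)G_A(b)}{a-b}.
\label{Opm}
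\end{align}
Here $[\cdots]_c$ omits the double contraction between the two factors, and $\{f_A,f_B\}$ is the constant $f_A'''f_B-f_A''f_B'+f_A'f_B''-f_Af_B'''$.

Finally, the sum over spin structures will be carried out by the substitution
\begin{equation}
\sS_r:\quad\prod_{i=1}^mf_A(s_i)\prod_{j=1}^nf_B(t_j)\ \longmapsto
\sum_{\substack{K\subset\{1,\dots,n\}\\|K|=r}}\ \prod_{i=1}^mf_K(s_i)\prod_{j\notin K}\frac{f(t_j)}{f_K(t_j)},
\label{rule}
\end{equation}
where $f_K(x)=\prod_{l\in K}(x-t_l)$. In all cases that occur, the right side is a polynomial, so the rule extends to derivatives and to coincident arguments. It involves $f$ but not its individual roots. It vanishes for $n<r$, and equals $\prod_{i,j}(s_i-t_j)$ for $n=r$.

\subsection{The Structure of the Chiral Amplitudes}

Let $\B[\delta]$ be the chiral amplitude of $N$ physical, GSO allowed NS states of arbitrary masses, with the factor $d^3\Omega$ omitted. Define $\dd$ by
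\begin{equation}
\Delta(i,j)\equiv\omega_1(z_i)\omega_2(z_j)-\omega_2(z_i)\omega_1(z_j)=\dd\,x_{ij}\,\varpi(z_i)\varpi(z_j).
\end{equation}
We shall prove the following statements.

\bigskip\noindent{\bf\large (a) Slice independence for all spin structures}\smallskip

For every $\delta$, even or odd, and every adapted slice, $\B[\delta]$ is closed in each $z_j$. The amplitudes of any two adapted slices differ by $\sum_jd_j\R_j$, where $\R_j$ is a scalar in $z_j$, is closed in the other points, and has the monodromy of $\B[\delta]$.

\bigskip\noindent{\bf\large (b) The GSO sum for all $N$}\smallskip

Let $a\neq b$ be different from the branch points. There are adapted slices supported over arbitrarily small discs around $a$ and $b$ such that, whenever no $x_j$ lies in these discs, the GSO sum of the $\B[\delta]$ equals $c_0\,\dd^2(\F^++\F^-)$, with
\begin{equation}
\boxed{\ \F^+(a,b)=\half\,\sS_3\,\big\<\O^+(a,b)\,\bV\big\>_+,\qquad
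\F^-(a,b)=\sS_1\,\big\<\O^-(a,b)\,\bV\big\>_-\ }
\label{main}
\end{equation}
The term $\F^+$ comes from the ten even spin structures, each averaged over two slices, and $\F^-$ from the six odd ones. The constant $c_0$ is an overall numerical normalization. One constant phase between the two terms, which is part of the choice of GSO projection in the Ramond sector, is absorbed in $\E$.

\bigskip\noindent{\bf\large (c) The scattering amplitudes}\smallskip

The pairing of left and right movers, integrated over $p^I$ and $\Sigma^N$, is independent of all slices. Let $\varrho_a,\varrho_b$ be smooth radial densities of mass one on the two discs. In the pairing, the GSO sum may be replaced on all of $\Sigma^N$ by the $(N,0)$-form
\begin{equation}
c_0\,\dd^2\iint\varrho_a(s)\varrho_b(t)\Big(\F^+(s,t)+\frac{s-t}{a-b}\,\F^-(s,t)\Big),
\label{smeared}
\end{equation}
which is singular only at $z_i=z_j$. For Type II strings, the discs of the right movers are to be chosen disjoint from those of the left movers.

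\bigskip\noindent{\bf\large (d) Power counting}\smallskip

For massless states, $\F^\pm/\N$ is a polynomial of degree at most $N-4$ in the loop momenta. Moreover $\F^+=0$ for $N\leq3$, and $\F^-=0$ for $N\leq4$.

\bigskip\noindent{\bf\large (e) The parity-odd five-point amplitude}\smallskip

For five massless states, $\F^-$ is holomorphic and pointwise independent of $a$ and $b$:
\begin{align}
\dd^2\F^-&=2\pi i\,\N\,\D_I\;\E(p^I,\e_1,k_2,\e_2,k_3,\e_3,k_4,\e_4,k_5,\e_5),
\label{five}\\
\D_I&=-2\,k_1\cd k_2\;\omega_I(z_4)\,\Delta(5,1)\Delta(2,3)+{\rm cycl}(1,2,3,4,5).
\nonumber
\end{align}
Up to the phase absorbed in $\E$, this is the pure spinor result of \cite{DMPS}, with the same normalization relative to the parity-even part.

\subsection{Summary of the Algorithm}

The two-loop chiral amplitude is thus obtained in three steps:
\begin{itemize}
\item Express the vertex operators in terms of the fields (\ref{fields}), and insert $\O^\pm$;
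\item Replace each product of factors $f_A,f_B$ by the polynomial (\ref{rule});
\item Carry out the Wick contractions (\ref{wick}).
\end{itemize}

All statements are made at fixed $\Omega$, and we do not study the boundary of moduli space. Only (c) involves coincident vertex points, whose contributions are discarded by analytic continuation in the momenta, exactly as in \cite{V}. For general $N$, (\ref{main}) has poles at $x_j=a,b$. They are smoothed in (\ref{smeared}), but we do not construct a holomorphic representative free of them. The published results used as input are listed in \S2.1.

\medskip

Several earlier works are close to ours. Holomorphic representatives at fixed even $\delta$ are studied in \cite{VII}, where their evaluation is postponed. D'Hoker, Hidding and Schlotterer \cite{DHS} isolated products of $f_A$ and $f_B$ as the carriers of spin structure dependence, and reduced the even spin structure sums of closed cycles of Szeg\"o kernels of any length to known cases. A reduction of the open chains produced by the supercurrents was given in \cite{DS25}. These papers do not assemble the amplitude or treat odd $\delta$. Corr\^ea and Noja \cite{CN} proved that the odd genus two supermoduli space is split, using the action of $\sigma$ on the odd moduli, and \S2.3 starts from their observation. That changes of gauge should produce total derivatives at any genus is explained in \cite{W12,SW}; what (a) supplies is the explicit form of this statement at fixed $\Omega$. The description of fields on a hyperelliptic curve by fields on the sphere goes back to Knizhnik \cite{Kn}, and hyperelliptic methods were applied to $N\leq4$ in \cite{ZWZ} and references therein. The identity behind (\ref{rule}) is a form of the exchange lemma for Sylvester sums \cite{KSV}.

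\section{Chiral Amplitudes and Adapted Slices}

\subsection{Preliminaries}

We normalize the matter fields by $X(z)X(w)\sim\ln(z-w)$ and $\psi(z)\psi(w)\sim1/(z-w)$, and set $G=\psi\cdot\p X$ and $2T=\p X\cdot\p X+\p\psi\cdot\psi$. An external state is a superconformal primary $W$ of weight $\half$, odd in $\psi$, and $V=G_{-1/2}W$. For a massless state, $W=\e\cdot\psi\,e^{k\cdot X}$. We have
\begin{align}
G(u)W(z)&\sim\frac{V(z)}{u-z},&G(u)V(z)&\sim\p_z\frac{W(z)}{u-z},
\nonumber\\
T(u)V(z)&\sim\p_z\frac{V(z)}{u-z},&G(u)G(v)&\sim\frac{10}{(u-v)^3}+\frac{2T(v)}{u-v}.
\label{ope}
\end{align}
Poles are integrated as principal values, with $\p_{\bar z}z^{-1}=\pi\delta^{(2)}(z)$.

Let $\<\cdots\>_\delta$ be the chiral matter correlator at loop momenta $p^I$. Its fermionic part is normalized by $\<1\>=1$ for even $\delta$, and by
\begin{equation}
\<\psi^{\mu_1}(z_1)\cdots\psi^{\mu_{10}}(z_{10})\>=\E^{\mu_1\cdots\mu_{10}}\,h_A(z_1)\cdots h_A(z_{10})
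\label{zeromodes}
\end{equation}
for odd $\delta$, where $h_A$ is the Dirac zero mode. When $z_j$ is carried around the cycle $\mathfrak A_I$, the correlator acquires the phase $e^{2\pi ik_j\cdot p^I}$. Around $\mathfrak B_I$, it undergoes the shift $p^I\to p^I+k_j$.

Chiral splitting holds for both parities \cite{dp89}. With the corrected vertex operators of \cite{V}, it gives $\B[\delta]$ as the integral over $\zeta^1,\zeta^2$ of a ghost factor times
\begin{equation}
\Big\<e^{\cal I}\prod_j\Big(V_j\,dz_j-(\chi W_j+2\zeta^1\zeta^2\hat\mu V_j)\,d\bar z_j\Big)\Big\>_\delta,
\qquad{\cal I}=\frac1\pi\int(\chi G+2\zeta^1\zeta^2\hat\mu T).
\label{block}
\end{equation}
To expand this, we introduce two operations on $\bV$, each summed over all ways of applying it.
\begin{itemize}
\item $\sG_\alpha$ either inserts $\frac1\pi\int\chi_\alpha G$, or replaces one factor $V_j\,dz_j$ by $-\chi_\alpha W_j\,d\bar z_j$. The new odd field is placed on the left.
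\item $\sT[\hat\mu]$ either inserts $\frac1\pi\int2\hat\mu T$, or replaces one factor $V_j\,dz_j$ by $-2\hat\mu V_j\,d\bar z_j$.
\end{itemize}

We also separate the disconnected part. Fix an antisymmetric kernel $\Gamma^0(u,v)$, of weight $3/2$ in each point, holomorphic off the diagonal, with leading pole $10/(u-v)^3$. From now on $G(u)G(v)$ stands for $G(u)G(v)-\Gamma^0(u,v)$, which has only a simple pole, and $2T$ stands for its residue. For even $\delta$, we take the double contraction $\Gamma^0=10\,S_\delta\,\p_u\p_v\ln E$, where $S_\delta$ is the Szeg\"o kernel. For odd $\delta$, we take any $\sigma$-invariant $\Gamma^0$. One exists: local choices differ by kernels with a simple pole, whose sheaf has no $H^1$ because $H^1(K_\Sigma^{3/2})=H^1(K_\Sigma^2)=0$, and a global choice can be averaged over $\sigma$. The amplitude now reads
\begin{equation}
\B[\delta]=Z[\delta]\,\big\<\big(\sG_1\sG_2-\sT[\hat\mu]+c_\delta\big)\bV\big\>_\delta .
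\label{B}
\end{equation}
Here $Z[\delta]$ is the partition function at $\chi=0$. The number $c_\delta$ collects the ghost correlators, the finite-dimensional determinants and the subtracted terms. Neither depends on the external states. We use four known facts about (\ref{B}).

\begin{enumerate}
\item {\sl Bosonization} \cite{VV}. $Z[\delta]$ depends on the slice only through a factor $1/\det M$. Up to $\delta$-independent factors, a complex fermion has two-point function $\vartheta[\delta](z-w)/E(z,w)$, and for $\chi_\alpha$ concentrated at $q_\alpha$ the superghosts give $1/\vartheta[\delta](q_1+q_2-2\Delta_R)$, where $\Delta_R$ is the Riemann class.

\item {\sl Anomaly cancellation} \cite{dp88,W12}. The ghost factor is a density on supermoduli space, up to the local superconformal anomaly of central charge $-15$. The gauge variation of the subtracted terms comes only from the pole of $\Gamma^0$, and is the opposite anomaly. Hence $c_\delta$ is invariant under worldsheet gauge transformations of the slice. For even $\delta$ this was also verified directly in \cite{II}.

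\item {\sl The even measure} \cite{IV}, in the hyperelliptic form of \cite[\S3]{W13}. For even $\delta$, with GSO phases included, $Z[\delta]\,c_\delta$ is a $\delta$-independent multiple of $\{f_A,f_B\}/\Res(A,B)$, where $\Res(A,B)=\prod_{e\in A}f_B(e)$ is the resultant.

\item {\sl The four-point function} \cite{VI}. For four massless states, the GSO sum over even $\delta$ is, up to exact terms, a non-zero numerical multiple of $\dd^2\,t_8\,\Y\,\N\prod_j\varpi(z_j)$. With $\varphi_j^{\mu\nu}=\e_j^\mu k_j^\nu-k_j^\mu\e_j^\nu$,
\begin{equation}
\Y=\sum_{i<j}k_i\cd k_j\,x_ix_j,\quad\
t_8=\tr(\varphi_1\varphi_2\varphi_3\varphi_4)-\tfrac14\tr(\varphi_1\varphi_2)\tr(\varphi_3\varphi_4)+{\rm cycl}(2,3,4).
\end{equation}
In the notation of \cite{VI}, $\Y_S=2\dd^2\Y\prod_j\varpi(z_j)$. This fact serves only to fix two constants.
\end{enumerate}

\subsection{Equivalence of Adapted Slices}

A linear change of the $\zeta^\alpha$ rescales $Z[\delta]$ and the correlator in (\ref{B}) by inverse factors, and leaves $\B[\delta]$ unchanged. The local supersymmetry and diffeomorphism transformations of a slice are
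\begin{align}
{\rm(I)}&\quad\chi_1\to\chi_1+\bar\p\xi,\qquad\hat\mu\to\hat\mu-\xi\chi_2,\nonumber\\
{\rm(II)}&\quad\chi_2\to\chi_2+\bar\p\xi,\qquad\hat\mu\to\hat\mu+\xi\chi_1,\label{moves}\\
{\rm(III)}&\quad\hat\mu\to\hat\mu+\bar\p v.\nonumber
\end{align}
They are exact for finite $\xi$ and $v$, since the parameters $\zeta^1\xi$, $\zeta^2\xi$ and $\zeta^1\zeta^2v$ square to zero.

The kernel $\Gamma_q$ is antisymmetric. Its numerator vanishes at $u=\sigma v$. It is regular over $x=\infty$, where for odd $\delta$ the form $\beta_A$ has simple zeros and $\beta_B$ has simple poles. Its only singularity is thus a simple pole on the diagonal, with residue $q\varpi^2$. Integration by parts then shows that each move (\ref{moves}) preserves (\ref{adapted}).

Conversely, take two adapted slices. After a linear change of the $\zeta^\alpha$, they have the same matrix $M$. By Serre duality, their $\chi_\alpha$ differ by $\bar\p$-exact forms, and (I) and (II) make them equal. By (\ref{adapted}), the remaining difference in $\hat\mu$ pairs to zero with every $q\varpi^2$, that is, with every holomorphic quadratic differential. It is therefore of the form (III). Thus {\sl any two adapted slices are related by the moves} (\ref{moves}) {\sl and a linear change of the $\zeta^\alpha$.}

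\subsection{Vanishing of the Ghost Correction for Odd $\delta$}

Lift $\sigma$ to the spin bundle. Since $\sigma^*\varpi=-\varpi$ while $\beta_A\beta_B=y\varpi^3$ is invariant, $\beta_A$ and $\beta_B$ are eigenvectors with opposite eigenvalues $\pm i$. For odd $\delta$, both $\beta_1$ and $\beta_2$ have the eigenvalue of $\beta_A$. Hence $\sigma$, which acts trivially on the even moduli, reverses the sign of $\zeta^1\zeta^2$ \cite{CN}. Every function of the even moduli therefore has exactly one $\sigma$-invariant lift to supermoduli space. This defines the unique invariant projection.

Call a slice {\sl symmetric} if $\hat\mu=0$ and both $\chi_\alpha\beta_A$ are $\sigma$-invariant, the metric on $\Sigma$ being also invariant. Symmetric slices exist, since projecting $\chi_\alpha$ onto this eigenspace does not change $M$. They have three properties.
\begin{itemize}
\item They are adapted. Each term of $\Gamma_q$ contains $\beta_B$ times a function of $x$, which pairs to zero with $\chi_\alpha$.
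\item The map $\sigma$ identifies the supergeometry $(\Omega,\zeta)$ with $(\Omega,\pm i\zeta)$. Hence the $\Omega_{IJ}$ are the invariant lifts.
\item The ghost factor divided by its value at $\zeta=0$ is unchanged by this identification, so its $\zeta^1\zeta^2$ term vanishes. The integral of the invariant kernel $\Gamma^0$ against $\chi_1(u)\chi_2(v)$, which is $\sigma$-odd, vanishes as well. Hence $c_\delta=0$.
\end{itemize}
By \S2.2, every adapted slice is gauge equivalent to a symmetric one. It follows that (\ref{adapted}) describes the invariant projection and, by fact 2, that
\begin{equation}
c_\delta=0\qquad\hbox{for odd $\delta$ and every adapted slice.}
\label{czero}
\end{equation}

\section{Changes of Slice as Exact Differentials}

The argument of this section follows that of \cite{V}. We arrange it so that it uses only (\ref{ope}), and therefore applies to both parities, to all masses, and to finite changes of slice.

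\subsection{Closedness}

Away from the other vertex points, (\ref{ope}) gives
\begin{equation}
\p_{\bar z}\<e^{\cal I}\,V(z)\cdots\>_\delta=-\p_z\<e^{\cal I}\,(\chi W+2\zeta^1\zeta^2\hat\mu V)(z)\cdots\>_\delta .
\label{closed}
\end{equation}
This says that (\ref{block}) is closed in each $z_j$, at each order in $\zeta$. The terms involving $\Gamma^0$ and $c_\delta$ are multiples of the holomorphic form $\<\bV\>_\delta$. Hence $\B[\delta]$ is closed.

\subsection{Dependence on the Slice}

Under (\ref{moves}), $Z[\delta]$ and $c_\delta$ are unchanged. Let $\bV_j$ be $\bV$ with its $j$-th factor removed. Under (I), the change of $\sG_1\sG_2\bV$ is obtained by setting $\chi_1=\bar\p\xi$. The insertion $\frac1\pi\int\bar\p\xi\,G$ equals minus the sum of the residues of $\xi G$, and there are three kinds of terms.
\begin{enumerate}
\item The residue at the second supercurrent inserts $-\frac1\pi\int2\xi\chi_2T$.
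\item The residue at a factor $-\chi_2W_j\,d\bar z_j$ turns it into $\xi\chi_2V_j\,d\bar z_j$.
\item The residue at a factor $V_j\,dz_j$, together with the replacement of that factor, gives
\[
-\p(\xi W_j)\,dz_j-(\bar\p\xi)W_j\,d\bar z_j=-d_j(\xi W_j)+\xi\,\bar\p W_j\,d\bar z_j .
\]
The last term receives a contribution only from the pole at the second supercurrent. By (\ref{ope}), $\bar\p W_j\cdot\frac1\pi\int\chi_2G=\chi_2V_j$.
\end{enumerate}
Apart from the exact differentials, we have found the insertion $-\frac1\pi\int2\xi\chi_2T$ and the replacement of $V_j\,dz_j$ by $2\xi\chi_2V_j\,d\bar z_j$. Their sum is $\sT[-\xi\chi_2]\bV$, and cancels the change of $-\sT[\hat\mu]\bV$. Move (II) follows by antisymmetry. Under (III), the residues of $vT$ combine with the replacement terms into $d_j(vV_j)$. In the three cases $\B[\delta]$ changes by $\sum_jd_j\R_j$, with $\R_j/Z[\delta]$ equal respectively to
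\begin{equation}
-\<\xi W_j\;\sG_2\bV_j\>_\delta,\qquad\<\xi W_j\;\sG_1\bV_j\>_\delta,\qquad2\<vV_j\,\bV_j\>_\delta .
\end{equation}
These forms are closed in the remaining points by (\ref{closed}). They contain the same exponentials as $\B[\delta]$, and so have its monodromy. Together with \S2.2, this proves (a).

Now pair $d_j\R_j$ with a closed right-moving amplitude, and apply Stokes' theorem in $z_j$ on the cut surface, as in \cite[\S6]{V}. The $\mathfrak A$-cycle phases cancel between left and right movers, and the $\mathfrak B$-cycle shifts disappear upon integration over $p^I$. The two sides of each cut therefore cancel. This proves the first assertion of (c).

\section{The Matter Fields on the Sphere}

We show next that the rules of \S1.2 compute $\<\cdots\>_\delta$.

\subsection{Bosons}

The mean value and the contraction of $\p X$ may be written as
\begin{align}
2\pi i\,p^I\omega_I(z)+\sum_jk_j\,\p_z\ln E(z,z_j)&=\Big(\sum_jk_j\frac{y+y_j}{x-x_j}+L(x)\Big)\varpi(z),
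\nonumber\\
\p_z\p_{z'}\ln E(z,z')&=\frac{2yy'+F(x,x')}{(x-x')^2}\,\varpi(z)\varpi(z').
\label{LF}
\end{align}
In the first line, the sums on the two sides have the same poles, those at infinity cancelling by momentum conservation. Hence $L$ is a polynomial of degree at most one, and $L\varpi$ equals $2\pi i\,p^I\omega_I$ plus a linear combination of the $k_j$. The second line is Klein's classical formula. In it $F$ is symmetric, of degree at most three in each variable, and $F(x,x)=2f(x)$. Separating the parts even and odd in $y$ gives (\ref{means}) and the bosonic contractions (\ref{wick}).

\subsection{Fermions}

The contraction of $h_A\lambda+h_B\rho$ with itself is
\begin{equation}
\frac{h_A(z)h_B(z')+h_B(z)h_A(z')}{x-x'} .
\label{szego}
\end{equation}
It has unit residue at $z=z'$ and no pole at $z=\sigma z'$. For even $\delta$ it is regular at infinity, and is the Szeg\"o kernel. Thus $\<\cdots\>_+=\<\cdots\>_\delta$.

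For odd $\delta$, $h_A$ is regular at infinity but $h_B$ has double poles there. The rule defining $\<\cdots\>_-$ is the Berezin integral over a constant mode of $\lambda$. In any correlator, $\lambda(x)$ is bounded at large $x$. The coefficient of $1/x$ in $\rho(x)$ generates a constant shift of all the $\lambda$'s, and vanishes by invariance of the Berezin integral. Hence $\rho(x)=O(x^{-2})$, and $\psi$ is regular at infinity.

The correlators $\<\psi\cdots\psi\>_-$ and $\<\psi\cdots\psi\>_\delta$ are thus both antisymmetric, and have only simple poles on the diagonals, whose residues are correlators with two fewer fields. They agree for at most ten fields, by (\ref{zeromodes}). If they agree for fewer than $n$ fields, their difference for $n$ fields is holomorphic, and so lies in $\Lambda^n(\mathbb C^{10}\otimes h_A)$. This space is zero for $n>10$, and therefore $\<\cdots\>_-=\<\cdots\>_\delta$.

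\subsection{Composite Operators}

Substituting (\ref{fields}), and using $yh_A=f_Ah_B$ and $yh_B=f_Bh_A$, we obtain (\ref{massless}) and
\begin{equation}
G=\beta_AG_A+\beta_BG_B .
\label{Gsplit}
\end{equation}
In the same way, the $\sigma$-even part of $2T$ is $\T\varpi^2$ for even $\delta$. Equivalently, $\T(b)$ is the residue of $[G_A(a)G_B(b)]_c$ at $a=b$, as one checks from (\ref{wick}) and $F(a,b)=f(a)+f(b)+O((a-b)^2)$.

For massive states, write $\psi=(\phi^{1/2}\lambda+\phi^{-1/2}\rho)\sqrt{dx/2}$, where $\phi=f_A/y$ and $\phi^{-1}=f_B/y$. As $V_j$ is even in $\psi$, it contains only integer powers of $\phi$ and derivatives of $\phi$. It is therefore a polynomial in $f_A,f_B$ and their derivatives, with $\delta$-independent coefficients. Assign charges
\begin{equation}
\lambda:\ +1,\qquad\rho:\ -1,\qquad f_A:\ -2,\qquad f_B:\ +2 .
\end{equation}
Then every $V_j$ and $\O^+$ are neutral, and $\O^-$ has charge $2$. The fermions in a non-zero correlator have total charge $0$ for even $\delta$ and $10$ for odd $\delta$. Hence a term of $\<\O^\pm\bV\>_\pm$ with $m$ factors $f_A$ and $n$ factors $f_B$ has $m=n$ in the even case and $m=n+4$ in the odd case. In both cases,
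\begin{equation}
m-n+2r=6,\qquad r=|A| .
\label{balance}
\end{equation}

\section{The Sum over Spin Structures}

\subsection{The Weights}

We claim that, for all sixteen spin structures and with GSO phases included,
\begin{equation}
Z[\delta]=\frac{C}{\Res(A,B)\,\det M},
\label{weight}
\end{equation}
where $C$ is independent of $\delta$ and of the slice. Below, $\doteq$ denotes equality up to a constant phase.

Let $s_\delta(z,w)$ be $S_\delta(z,w)$ for even $\delta$ and $h_A(z)h_A(w)$ for odd $\delta$. Define the constant $t_\delta$ by
\begin{equation}
\vartheta[\delta](z-w)=t_\delta\,E(z,w)\,s_\delta(z,w).
\label{tdelta}
\end{equation}
By fact 1, the five complex fermions contribute $t_\delta^5$ to $Z[\delta]$. The divisor $q_2+\sigma q_2$ is canonical. Up to a sign and a $\delta$-independent factor, the superghosts therefore contribute $1/\vartheta[\delta](q_1-\sigma q_2)$. In both parities, the explicit form of $s_\delta$ gives
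\begin{equation}
s_\delta(q_1,\sigma q_2)\doteq\frac{\det\beta_\gamma(q_\alpha)}{(x_{q_1}-x_{q_2})\,\varpi(q_1)\varpi(q_2)} .
\end{equation}
Hence $Z[\delta]\det M$ is a $\delta$-independent multiple of $t_\delta^4$, up to a constant phase.

It remains to show that $t_\delta^4\,\Res(A,B)$ is independent of $\delta$. This is a form of the Thomae formulas, which we derive because the relative constant between the parities matters. Place $z,w$ in (\ref{tdelta}) at the branch points $e_1,e_2$. Then $z-w$ is a half period, which changes $\delta$ into the spin structure $\delta'$ given by the symmetric difference of $A$ and $\{e_1,e_2\}$. Whenever $\delta'$ is even,
\begin{equation}
t_\delta^4\,s_\delta(e_1,e_2)^4\doteq C_{12}\,t_{\delta'}^4,
\label{halfperiod}
\end{equation}
where $C_{12}$ is independent of $\delta$ and absorbs the factors of $\varpi$. Set $e_{ij}=e_i-e_j$. For $A=\{e_1,e_3,e_4\}$ and $A'=\{e_2,e_3,e_4\}$, (\ref{szego}) gives
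\[
s_\delta^2\doteq e_{15}e_{16}e_{23}e_{24},\qquad\quad s_{\delta'}^2\doteq e_{25}e_{26}e_{13}e_{14}.
\]
Applying (\ref{halfperiod}) to both, we find
\begin{equation}
C_{12}\doteq\prod_{l=3}^6e_{1l}e_{2l},\qquad\qquad
\frac{t_{\delta'}^4}{t_\delta^4}\doteq\frac{s_\delta^2}{s_{\delta'}^2}\doteq\frac{\Res(A,B)}{\Res(A',B')}.
\end{equation}
Such exchanges connect all even spin structures. For $A=\{e_3\}$ and $A'=\{e_1,e_2,e_3\}$, we have $s_\delta^2=e_{13}e_{23}$. Multiplying (\ref{halfperiod}) by $e_{34}e_{35}e_{36}/(e_{13}e_{23})$ gives again $t_\delta^4\,\Res(A,B)\doteq t_{\delta'}^4\,\Res(A',B')$. This proves (\ref{weight}) up to constant phases $\eta_\delta$.

The GSO phases must be such that modular transformations permute the terms of the sum, up to a common factor. The exchange of two branch points permutes the expressions $\<\cdots\>_\delta/(\Res(A,B)\det M)$ with no phase, and leaves at least one of them fixed. It must therefore preserve the $\eta_\delta$. These exchanges act transitively on each parity class. So there is one phase for the even $\delta$, which we absorb in $C$, and one for the odd $\delta$, which we absorb in $\E$. This proves (\ref{weight}).

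By fact 3, we may now write, for even $\delta$,
\begin{equation}
c_\delta=\kappa\,\{f_A,f_B\}\det M,
\label{kappa}
\end{equation}
with $\kappa$ independent of $\delta$. Until $\kappa$ is determined in \S6, the last term of $\O^+$ in (\ref{Opm}) is to be read as $\kappa\{f_A,f_B\}$.

\subsection{The Choice of Slice}

By (\ref{Gsplit}), $G_A(s)$ is the mean of $G/\beta_A$ over the two points above $s$, and similarly for $G_B$. Hence $\int\varrho_aG_A$ is the pairing of $G$ with a smooth gravitino, which we take as $\chi_1$.

For odd $\delta$, define $\chi_2$ in the same way by $\int\varrho_bG_A$, and set $\hat\mu=0$. This slice is symmetric, so it is adapted and $\Gamma^0$ drops out. It has $\det M=a-b$.

For even $\delta$, define $\chi_2$ by $\int\varrho_bG_B$, so that $\det M=1$. Define a smooth $\hat\mu$, supported over the second disc, by
\begin{equation}
\frac1\pi\int2\hat\mu T=\iint\varrho_a(s)\varrho_b(t)\Big(\frac{\T(t)}{s-t}+\half\T'(t)\Big).
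\end{equation}
This slice is adapted, because $q(t)+\half(s-t)q'(t)=q(s,t)$ for every quadratic polynomial $q$. It depends on the ordering of $A$ and $B$, and by (a) we may average over the two orderings.

Now insert (\ref{czero}), (\ref{weight}) and (\ref{kappa}) in (\ref{B}). The $(N,0)$ component of the GSO sum takes the form (\ref{smeared}), with $C$ in place of $c_0\dd^2$, and with
\begin{equation}
\F^+=\half\sum_{|A|=3}\frac{\<\O^+\bV\>_+}{\Res(A,B)},\qquad\qquad
\F^-=\sum_{|A|=1}\frac{\<\O^-\bV\>_-}{\Res(A,B)} .
\label{presum}
\end{equation}
A component containing $d\bar z_j$ is supported where $x_j$ lies in one of the discs. If no $x_j$ does, these components vanish, and by the mean value property the average in (\ref{smeared}) equals the value at $(s,t)=(a,b)$.

These components also drop out of the pairing in (c). A left-moving term containing $d\bar z_j$ must multiply a right-moving term containing $dz_j$. For Heterotic strings there is no such term, and for Type II strings the two have disjoint supports.

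\subsection{The Residue Identity}

We show that, under the condition (\ref{balance}),
\begin{equation}
\sum_{|A|=r}\frac{\prod_if_A(s_i)\prod_jf_B(t_j)}{\Res(A,B)}
=\sum_{|K|=r}\ \prod_if_K(s_i)\prod_{j\notin K}\frac{f(t_j)}{f_K(t_j)} .
\label{exchange}
\end{equation}
It suffices to take the $t_j$ distinct and different from the branch points. Consider
\begin{equation}
J=\frac1{r!}\oint\prod_{\alpha=1}^r\bigg(\frac{dw_\alpha}{2\pi i}\,
\frac{\prod_i(s_i-w_\alpha)}{f(w_\alpha)\prod_j(t_j-w_\alpha)}\bigg)\prod_{\alpha\neq\gamma}(w_\alpha-w_\gamma),
\end{equation}
where each contour encloses the roots of $f$ and none of the $t_j$. The last factor forces the $w_\alpha$ to lie at distinct poles. Since $\prod_{e\in A}f'(e)=\Res(A,B)\prod_{e\neq e'\in A}(e-e')$, we get
\begin{equation}
J=\sum_{|A|=r}\frac{\prod_if_A(s_i)}{\Res(A,B)\prod_jf_A(t_j)} .
\end{equation}
In each $w_\alpha$, the integrand has degree $m-n-6+2(r-1)=-2$, so there is no residue at infinity. Moving the contours one at a time to the points $t_j$ gives
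\begin{equation}
J=\sum_{|K|=r}\frac{\prod_if_K(s_i)}{\prod_{l\in K}f(t_l)\prod_{j\notin K}f_K(t_j)} .
\end{equation}
Multiplication by $\prod_jf(t_j)$ yields (\ref{exchange}). Its left side is a polynomial in the $s_i$ and $t_j$, and so is its right side. Thus (\ref{presum}) equals (\ref{main}). This proves (b) and (c), except for the values of $\kappa$ and $C$.

\subsection{Power Counting}

Assign degree $1$ to $R,L,y_j,f_A,f_B$, degree $2$ to $f,F$, and degree $0$ to $Q,\lambda,\rho$. The rules (\ref{wick}) and (\ref{means}) preserve the degree. The bracket in each massless vertex (\ref{massless}) has degree $1$, and $\O^\pm$ has degree $2$. By (\ref{balance}), $\sS_r$ replaces a product of degree $m+n$ by an expression of degree $2(n-r)=m+n-6$.

Hence $\F^\pm/(\N\prod_j\varpi(z_j))$ is a {\sl homogeneous polynomial of degree $N-4$} in the $y_j$ and the coefficients of $L,f,F$. This bounds its degree in $p^I$, and shows that it vanishes for $N\leq3$. In $\F^-$, a non-zero term needs $n\geq1$, and so at least five factors $f_A$. These can come only from distinct vertices, so $\F^-=0$ for $N\leq4$. This proves (d).

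\section{Determination of the Two Constants}

We evaluate $\F^+$ for four massless states. A non-zero term needs $m=n=3$. Two vertices must then supply $u$, two must supply $\tilde u$, and $\O^+$ must supply one $f_A$ and one $f_B$.

\subsection{Independence of $a$ and $b$}

The correlator $\<\O^+\bV\>_+$ is rational in $a$, bounded at infinity, and regular at $a=b$. By (\ref{ope}), its polar part at $a=x_j$ is a $z_j$-derivative of $(a-x_j)^{-1}$ times a correlator of $\e_j\cdot(y\lambda+f_B\rho)\,e^{k_j\cdot X}$, of $G_B(b)$, and of the three other vertices. This contains at most five factors $f_A,f_B$, and is annihilated by $\sS_3$. The same holds for the poles in $b$, where $\T$ produces terms with at most four factors. Hence $\F^+$ is independent of $a$ and $b$, and we may send both to infinity at fixed ratio.

\subsection{The Contractions}

Consider the assignment $u_1u_2\tilde u_3\tilde u_4$. Set $U=x_{13}x_{24}$, $U'=x_{14}x_{23}$, and $w_{ij}(x)=(x-x_i)(x-x_j)$. The rule $\sS_3$ becomes the following replacement inside $\O^+$,
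\begin{equation}
f_A(s)f_B(t)\ \longmapsto\ UU'\,w_{34}(s)\,w_{12}(t)\,(s-t).
\end{equation}
With $\tau_{ij|kl}=\frac14\tr(\varphi_i\varphi_j)\tr(\varphi_k\varphi_l)$, Wick's theorem gives
\begin{equation}
UU'\<u_1u_2\tilde u_3\tilde u_4\>=\tau_{13|24}\frac{U'}U+\tau_{14|23}\frac U{U'}-\tr(\varphi_1\varphi_3\varphi_2\varphi_4).
\label{three}
\end{equation}
Since $U-U'=x_{12}x_{34}$, the sum of (\ref{three}) over the six assignments is $-2t_8$. There are three contributions from $\O^+$.
\begin{enumerate}
\item The term $f_B(a)f_A(b)\,\rho\cd Q(a)\;\lambda\cd Q(b)$ with both $Q$'s at their mean values. At large $x$, $Q(x)\simeq x^{-2}\sum_jk_jx_j$, so only the contraction of $\rho(a)$ with $\lambda(b)$ survives. It multiplies (\ref{three}) by $-2\Y$.

\item The same term with the $Q$'s contracted, together with the last term of $\T$. Set $g(a,b)=w_{12}(a)\,w_{34}(b):\!\rho(a)\cd\lambda(b)\!:$, which inside the correlator is a polynomial of degree one in each argument. The two contributions add up to
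\[
\frac{UU'}{a-b}\Big(-2g(a,b)+\big(g(a,b)+g(b,a)\big)\Big)=-UU'\,\frac{g(a,b)-g(b,a)}{a-b}.
\]
Inserting $g(a,b)$ in the propagator $1/x_{13}$ replaces it by $-(a-x_2)(b-x_4)$. The net effect is to multiply that propagator by $U$. Likewise, $1/x_{24}$ is multiplied by $U$, and $1/x_{14}$, $1/x_{23}$ by $U'$. Summing over propagators, the three terms of (\ref{three}) are multiplied by $4U$, $4U'$ and $2(U+U')$.

\item The term $\kappa\{f_A,f_B\}$. It multiplies (\ref{three}) by
\[
4\kappa\,(w_{34}''w_{12}-w_{34}'w_{12}'+w_{34}w_{12}'')=4\kappa\,(U+U').
\]
\end{enumerate}

For $\kappa=-\half$, contributions 2 and 3 cancel in the single trace term. In the term $\tau_{13|24}$ they leave the coefficient $2x_{12}x_{34}x_{14}x_{23}/(x_{13}x_{24})$, which is odd under $2\leftrightarrow4$ and cancels in the sum over assignments. For general $\kappa$ we therefore find
\begin{align}
\F^+&=\big(2\,t_8\,\Y+(\kappa+\half)\,\K\big)\,\N\prod_j\varpi(z_j),
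\label{four}\\
\K&=-4\,(x_{13}x_{24}+x_{14}x_{23})\big(\tr(\varphi_1\varphi_3\varphi_2\varphi_4)+2\tau_{12|34}\big)+{\rm cycl}(2,3,4).
\nonumber
\end{align}

\subsection{Comparison with the Four-Point Function}

The polynomial $\K$ vanishes only if its three kinematic brackets are equal. They are not: take the $\e_j$ orthogonal to all momenta, with $\e_1\cdot\e_2=\e_3\cdot\e_4=1$ as the only non-zero products. The brackets are then $2(k_1\cdot k_2)^2$, $(k_1\cdot k_4)^2$ and $(k_1\cdot k_3)^2$.

By (a), $C\F^+$ differs from the amplitude of fact 4 by exact terms. Their difference is $\N$ times an everywhere holomorphic form on $\Sigma^4$, and it pairs to zero with every closed form. At small momenta the pairing is non-degenerate on such forms, since it tends to their $L^2$ product. The difference thus vanishes. As $\K$ is of order four in the momenta while $t_8\Y$ is of order six, we conclude that
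\begin{equation}
\kappa=-\half,\qquad\qquad C=c_0\,\dd^2,
\end{equation}
with $c_0$ a number. The proof of (b) and (c) is complete. Note that a single value of $\kappa$ had to cancel both trace structures, and that $t_8\Y$ emerged with no further adjustment. Both are checks on (\ref{main}).

\section{The Parity-Odd Amplitudes}

\subsection{Five Points}

For five massless states, a non-zero term of $\F^-$ has $m=5$ and $n=1$. All vertices supply $u_j$, and one supercurrent supplies $f_B$. With $w(x)=\prod_j(x_j-x)$, and with the factor $\N\prod_j\varpi(z_j)$ omitted,
\begin{equation}
(a-b)\,\F^-=w(a)\,\Big\<\rho\cd Q(a)\;\lambda\cd R(b)\prod_{j=1}^5u_j\Big\>_--(a\leftrightarrow b).
\end{equation}
The five momenta are linearly dependent, so $\E$ vanishes unless $\rho(a)$ is contracted with one of the factors $k_j\cdot\lambda$. Define
\begin{equation}
\E_5(v)=\E(v,\e_1,k_2,\e_2,\dots,k_5,\e_5).
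\end{equation}
By momentum conservation, $\E_5$ is unchanged if any other label takes the role of $1$, and $\E_5(k_j)=0$. In particular $\E_5(R)=\E_5(L)$. The first term above is therefore
\begin{equation}
-w(a)\sum_j\frac{k_j\cd Q(a)}{a-x_j}\;\E_5(L(b))=-2D(a)\,\E_5(L(b)),
\end{equation}
where
\begin{equation}
D(x)=\half\,w(x)\,Q(x)^2=\sum_{i<j}k_i\cd k_j\prod_{l\neq i,j}(x_l-x).
\end{equation}
Since $Q=O(x^{-2})$, the polynomial $D$ has degree at most one. Writing $D=D_0+D_1x$ and $L=L_0+L_1x$, we find that the auxiliary points cancel,
\begin{equation}
\F^-=2\,\frac{D(b)\,\E_5(L(a))-D(a)\,\E_5(L(b))}{a-b}=2\,\E_5(D_0L_1-D_1L_0).
\end{equation}

To bring this into the form (\ref{five}), we use
\begin{equation}
D(x)=-k_1\cd k_2\,(x_4-x)\,x_{51}x_{23}+{\rm cycl}(1,2,3,4,5).
\end{equation}
By translation invariance and cyclic symmetry, it suffices to compare the coefficients of $x_3x_4x_5$ and $x_2x_4x_5$ at $x=0$. The first agree directly, and the second agree because $k_1\cdot k_3=k_4\cdot k_5-k_1\cdot k_2-k_2\cdot k_3$. It follows that
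\[
D_0L_1-D_1L_0=-k_1\cd k_2\,L(x_4)\,x_{51}x_{23}+{\rm cycl}(1,2,3,4,5).
\]
By \S4.1, $\E_5(L)\,\varpi=2\pi i\,\E_5(p^I)\,\omega_I$. This proves (\ref{five}).

We can also compare normalizations. Setting $k_5=0$ in the parity-even amplitude (1.9) of \cite{DS} reduces the fifth vertex to $\e_5\cdot\p X$, multiplying the four-point amplitude $\frac{i}{16\pi^2}\,t_8\,\Y_S\,\N$. By (\ref{four}), the conventions of \cite{DS} thus correspond to $c_0=i/16\pi^2$. Contracting $\E$ with four field strengths gives $\E(p,\e_1,\varphi_2,\dots,\varphi_5)=16\,\E_5(p)$, and so
\begin{equation}
c_0\,\dd^2\F^-=-\frac{\N}{128\pi}\;\D_I\;\E(p^I,\e_1,\varphi_2,\varphi_3,\varphi_4,\varphi_5).
\end{equation}
Up to the phase absorbed in $\E$, this is the pure spinor amplitude of \cite{DMPS}, as recorded in equation (1.11) of \cite{DS}. No five-point parity-odd information was used to obtain the coefficient $1/128\pi$. This completes the proof of (e).

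\subsection{Six Points}

We illustrate (\ref{main}) at the next multiplicity. Set $w_j(x)=\prod_{l\neq j}(x_l-x)$, ${\bf u}_j=\prod_{l\neq j}u_l$ and ${\bf u}=\prod_lu_l$. Only $(m,n)=(5,1)$ and $(6,2)$ occur. Omitting again $\N\prod_j\varpi(z_j)$, the complete parity-odd chiral amplitude of six massless states is given by
\begin{align}
(a-b)\,\F^-={}&\sum_jw_j(x_j)\,\big\<\lambda\cd R(a)\;\lambda\cd R(b)\;\tilde u_j\,{\bf u}_j\big\>_-
\nonumber\\
&+\sum_j\Big(w_j(a)\,\big\<\rho\cd Q(a)\;\lambda\cd R(b)\;n_j\,{\bf u}_j\big\>_--(a\leftrightarrow b)\Big)
\nonumber\\
&+\frac{f(a)\,w(b)-f(b)\,w(a)}{a-b}\;\big\<\rho\cd Q(a)\;\rho\cd Q(b)\;{\bf u}\big\>_- .
\end{align}
Each term requires at most two fermion contractions. By (c), the integrated amplitude built from it is independent of $a$ and $b$.

\end{document}
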